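# Sweeps, collapses, and shellings of convex complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiprasito and Benedetti state that every subdivision of a convex $d$-polytope is shellable after two derived subdivisions, and after one if $d=3$. We give a short proof for $d\le4$. For $d\ge5$ we fall short of their statement: we prove that the second derived subdivision is constructible and that the third is shellable. We also show, by an example in dimension four, that one step of their argument fails.

&nbsp;

**Convexity** does not force shellability, as Rudin's triangulation of the tetrahedron shows [Ru]. The main theorem of Adiprasito and Benedetti [AB17] asserts that two derived subdivisions always repair this defect, and that one is enough in dimension three. We recover their theorem up to dimension four.

**Theorem A** (Theorem 1.3.4). *Let $C$ be a polytopal subdivision of a convex $d$-polytope. If $d\le3$, then $\operatorname{sd}C$ is shellable. If $d\le4$, then $\operatorname{sd}^2C$ is shellable.*

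In higher dimensions we obtain two weaker conclusions.

**Theorem B** (Theorems 1.3.1 and 1.3.2). *In every dimension, $\operatorname{sd}^2C$ is constructible and $\operatorname{sd}^3C$ is shellable.*

This still implies that every PL ball becomes shellable after finitely many derived subdivisions, because one of its iterated derived subdivisions is isomorphic to a subdivision of the simplex [Ze, Ch. 1, Lem. 4].

**We do not prove that $\operatorname{sd}^2C$ is shellable for $d\ge5$.** The proof in [AB17] orders the faces of $C$ by their distance from a point, and treats their stars in $\operatorname{sd}^2C$ one at a time. That procedure cannot always be carried out.

**Theorem C** (Corollary 2.2.2). *There are a subdivision $C$ of the $4$-cube, a base point and a vertex $v$ of $C$ such that the star of $v$ in $\operatorname{sd}^2C$ cannot be added by shelling steps to the union of the stars that precede it.*

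Theorem C refutes a step of the proof, not the theorem itself. Our comments refer to the arXiv version of [AB17] dated July 10, 2013; we have not compared it with the journal text.

The main ideas behind Theorems A and B come from earlier work. Sweeping by height goes back to Chillingworth [Ch]. Sweeping by distance, and cutting a sphere into two shellable halves, are due to Adiprasito and Benedetti [AB17, AB20]; for $d\le3$ our argument is essentially theirs. Adding stars in a vertex order is the mechanism of recursive atom orderings [BW]. Turning a collapse into a shelling of the second derived subdivision is due to Hachimori [Ha] and to Magnard, Skotnica and Tancer [MST]. The theorem of [MST] requires spherical links to be collapsible once a facet is removed. We do not know this for our links, so we prove what we need directly. No result of [AB17], [AB20] or [MST] is assumed.

**Notation.** All complexes are finite, and all balls and spheres are PL. We write $\operatorname{sd}C$ for the complex of chains of nonempty faces of $C$.

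Adding a simplex $F$ to a simplicial complex is a *shelling step* if the new faces are exactly the faces of $F$ that contain a certain face $R(F)$. A *shelling* builds a pure complex from its facets by such steps. It induces a shelling of each link. Only the first facet has $R(F)=\varnothing$. A facet with $R(F)=F$ closes a top-dimensional cycle, so in a ball or sphere it can only be the last.

A shelling *begins with* a pure full-dimensional subcomplex $A$ if the facets of $A$ come first. We will use the following observation.

> $(*)$ If the first facet containing each face of $A$ belongs to $A$, then moving the facets of $A$ to the front gives a shelling that begins with $A$.

Indeed, the move changes the first facet of no face.

A pure $k$-complex is *constructible* if it is a simplex, or the union of two constructible $k$-complexes that meet in a constructible $(k-1)$-complex. Cones over constructible complexes are constructible.

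We write $K\nearrow K'$ if $K'$ arises from $K$ by adding vertices one at a time, each coned over a non-evasive subcomplex, its *lower link*. Here, recursively, a complex is *non-evasive* if it arises in this way from a point.

For a set $V$ of vertices of $K$, let $N(V,K)$ be the union of their stars in $\operatorname{sd}K$. Its nonempty faces are the chains whose smallest member meets $V$. Its points are those whose largest barycentric coordinate is attained on $V$. For $v\notin V$ and $Z=\operatorname{Lk}(v,K)$, the isomorphism $\operatorname{Lk}(v,\operatorname{sd}K)\cong\operatorname{sd}Z$ gives
$$\operatorname{St}(v,\operatorname{sd}K)\cap N(V,K)\cong N(V\cap Z,Z).\tag{1}$$
We call $V$ *initial in $K$* if some shelling of $\operatorname{sd}K$ begins with $N(V,K)$. For $V=\varnothing$ this just means that $\operatorname{sd}K$ is shellable.

We use four classical facts.

- **(F1)** Cones, and more generally joins with a non-evasive factor, are non-evasive. A non-evasive complex is collapsible, and hence collapses to any of its vertices [KSS, We].
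- **(F2)** In a PL manifold, a regular neighborhood of a collapsible complex is a ball. In particular, collapsible PL manifolds are balls [RS, Ch. 3].
- **(F3)** The boundary of a polytope has a shelling that ends with the star of any prescribed vertex [BM], [Zi, Sec. 8.2].
- **(F4)** In a ball or sphere of dimension at most two, every partial shelling can be completed [DK].

## 1. Convex complexes and their shellings

We first collect some ways to combine shellings. We then isolate the use of convexity in a single lemma, and deduce Theorems A and B.

### 1.1 Cones, halves and joins

The first two lemmas are standard; versions of both occur in [AB17].

**Lemma 1.1.1.** *Let $Y$ be a pure complex that meets a complex $W$ in a pure subcomplex $A$ with $\dim A=\dim Y$. Let $v$ be a new vertex. The facets of $v*Y$ can be added to $W$ by shelling steps if and only if some shelling of $Y$ begins with $A$.*

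*Proof.* Given such a shelling, add the facets $v*F$ in its order. The unique minimal new face is $v*R(F)$ if $F\in A$, and $R(F)$ otherwise.

Conversely, shelling steps for $v*Y$ induce a shelling of the link $Y$. Suppose that a face $G$ of $A$ first appears in a facet $F\notin A$. Then $v*G$ and $F$ are both new in $v*F$. Hence so is their intersection $G$, which is absurd. Now apply $(*)$. ∎

**Lemma 1.1.2.** *Partition the facets of a sphere $S$ into two nonempty sets, generating subcomplexes $A$ and $B$. Some shelling of $S$ begins with $A$ if and only if $A$ and $B$ are both shellable.*

*Proof.* Take a shelling of $M$, where $M=B$ or $M=S$, and let $G$ be a face of a facet $F$ of $M$. If $G$ misses a vertex $u\in F\setminus R(F)$, then the second facet of $S$ at the ridge $F-u$ contains $G$. That facet is later than $F$ or outside $M$.

If instead $G\supseteq F\setminus R(F)$, then $F\setminus G$ closes a top-dimensional cycle in the sphere $\operatorname{Lk}(G,S)$. So no facet containing $G$ is later than $F$ or outside $M$.

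It follows that the facets of $M$, in reverse order, can be added by shelling steps to the facets outside $M$. The choice $M=B$ proves "if", and $M=S$ proves "only if". ∎

**Cutting by hyperplanes.** We now identify each simplex with the cone over it, so that barycentric coordinates become linear functions. The next lemma combines the visibility idea of [BM] with the usual shelling of a hyperplane arrangement [BLSWZ, Sec. 4.3].

**Lemma 1.1.3.** *Let $X$ be a complex with a shelling, and let $X'$ be a simplicial subdivision that cuts each facet into the chambers of a hyperplane arrangement. For each facet $T$ of $X$, choose a generic vector $q_T=\sum_{u\in T}\lambda_uu$ with $\lambda_u<0$ exactly for $u\in R(T)$.*

*Then $X'$ has a shelling with the following property. If $T$ is the first facet of $X$ containing a point $z$, then the first facet of $X'$ containing $z$ is the one that contains $z+\varepsilon q_T$ for small $\varepsilon>0$.*

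*Proof.* Replace each $T$ by its chambers, ordered by the number of cutting hyperplanes that separate them from $q_T$. A point $z\in T$ lies in no earlier facet of $X$ exactly when $z+\varepsilon q_T\in T$. In that case the chamber of $z+\varepsilon q_T$ lies on the side of $q_T$ for every cutting hyperplane through $z$. So it precedes all other chambers at $z$.

The new points of a chamber $F$ are therefore the $z\in F$ with $z+\varepsilon q_T\in F$. In the basis of vertices of $F$, these are the points whose coordinates are positive wherever those of $q_T$ are negative. This is a shelling step. ∎

**Proposition 1.1.4.** *Let $X$ and $Y$ be nonempty balls or spheres, with initial sets $A$ and $B$. Exclude the case in which one of $A,B$ is empty and the other is the whole vertex set of its complex. Then $A\cup B$ is initial in $X*Y$.*

*Proof.* Take shellings of $\operatorname{sd}X$ and $\operatorname{sd}Y$ that begin with $N(A,X)$ and $N(B,Y)$. The lexicographic order shells $\operatorname{sd}X*\operatorname{sd}Y$, with $R(a*b)=R(a)*R(b)$. In suitably numbered barycentric coordinates of $X*Y$, the facet $a*b$ is
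$$x_0\ge\dots\ge x_k\ge0,\qquad y_0\ge\dots\ge y_l\ge0.$$
Cutting by the hyperplanes $x_i=y_j$ yields $\operatorname{sd}(X*Y)$, so Lemma 1.1.3 applies.

Suppose that $a\in N(A,X)$ and $b\notin N(B,Y)$. By hypothesis, $a$ is not last or $b$ is not first. So $q=q_{a*b}$ has a positive coefficient on $a$ or a negative one on $b$. Making this coefficient large in absolute value, we arrange that $x_0(q)>y_0(q)$. If $a\notin N(A,X)$ and $b\in N(B,Y)$, we arrange the opposite inequality.

Now let $z$ be a point of $N=N(A\cup B,X*Y)$, say with its largest coordinate attained on $A$. The first facet $a*b$ containing $z$ has $a\in N(A,X)$, and $x_0(z)\ge y_0(z)$. If $b\in N(B,Y)$, then all of $a*b$ lies in $N$. Otherwise $x_0>y_0$ at $z+\varepsilon q$. In both cases the first chamber containing $z$ lies in $N$. Apply $(*)$. ∎

### 1.2 Sweeping a convex complex

A *convex complex* $D$ is a nonempty complex of line-free polyhedra, possibly unbounded, whose union $|D|$ is convex. It is a *fan* if its cells are cones with apex $0$. For a cell $\tau$ of $D$, the tangent cones along $\tau$, taken modulo the directions of $\tau$, form a convex fan $D/\tau$.

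For a convex fan $\Sigma$, let $L(\Sigma)$ be the complex of chains of nonzero cones. For a linear function $h$, let $L_h(\Sigma)$ be the subcomplex induced by the cones on which $h$ takes a positive value. If there are such cones, $L_h(\Sigma)$ is $\operatorname{sd}$ of the convex complex $\Sigma\cap\{h=1\}$. A *generic* $h$ is, in particular, nonzero on every ray.

The next lemma is a variant of the collapsibility results of [AB20].

**Lemma 1.2.1.**

(a) *If $D$ is a convex complex, then $\operatorname{sd}D$ is non-evasive.*

(b) *Let $\Sigma$ be a convex fan whose union is not a linear space. If $h$ is generic and positive somewhere on $|\Sigma|$, then $L_h(\Sigma)\nearrow L(\Sigma)$. In particular, $L(\Sigma)$ is non-evasive.*

*Proof.* Both parts go by induction on the dimension.

(a) Fix $x\in|D|$, and group the cells by their point $m$ nearest to $x$. List the groups by nondecreasing distance. Begin each group with the cell $\tau$ that has $m$ in its relative interior. By uniqueness of nearest points, every face of a cell lies in the same group as that cell or in a later one. So the lower link of any other member of the group is a cone with apex $\tau$.

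If $\tau$ is not the very first cell, then $m\neq x$. Its earlier neighbors are the cells $\sigma\supset\tau$ that contain a point nearer to $x$ than $m$. Its lower link is therefore $L_h(D/\tau)$, where $h=\langle\,\cdot\,,x-m\rangle$. This complex is nonempty because $[m,x]\subset|D|$, and it is non-evasive by induction.

(b) Fix a linear function $g$ that is nonnegative and not identically zero on $|\Sigma|$. Regard the cones missing from $L_h(\Sigma)$ as polytopes in $\{h=-1\}$. Since $h$ is generic, the positive values of $g$ at their vertices are distinct.

Group the polytopes not contained in $\ker g$ by the vertex $r$ at which $g$ is largest. Add the groups by decreasing $c=g(r)$, each beginning with $r$. The lower link of $r$ is $L_{g+ch}(\Sigma/r)$. It is nonempty because $g+ch$ is positive somewhere on $|\Sigma|$, so it is non-evasive by (a). The other lower links in the group are cones with apex $r$.

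Finally, add the missing cones $\tau\subset\ker g$ by decreasing dimension. The lower link of $\tau$ is $L(\Sigma/\tau)$. Since $g$ is nonnegative and not identically zero on $|\Sigma/\tau|$, induction applies. ∎

Let $\mathcal K$ be the class of finite joins of complexes $\operatorname{sd}D$ and $L(\Sigma)$, with $D$ and $\Sigma$ convex.

**Corollary 1.2.2.** *The class $\mathcal K$ is closed under links. Each $K\in\mathcal K$ is a non-evasive ball or a sphere. If $K$ is a $k$-sphere and $u$ is one of its vertices, then $K$ is the union of two $k$-balls $K_\pm\in\mathcal K$ such that $u\notin K_-$ and $K_+\cap K_-$ is a $(k-1)$-dimensional member of $\mathcal K$.*

*Proof.* The link of $\tau$ in $\operatorname{sd}D$ is $L(\Phi)*L(D/\tau)$, where $\Phi$ is the normal fan of $\tau$ in its affine hull. This fan is convex. The same description holds in $L(\Sigma)$, with $\Phi$ the normal fan of a bounded cross-section of $\tau$. So $\mathcal K$ is closed under links, and by induction on the dimension its members are PL manifolds.

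If some factor of $K$ is non-evasive, then $K$ is a non-evasive ball by (F1) and (F2). Otherwise, by Lemma 1.2.1, each factor is a sphere $L(\Sigma)$ with $|\Sigma|$ a linear space. Write $K=L(\Sigma)*K'$ with $u\in\Sigma$, and choose a generic $h$ that is positive on $u\setminus\{0\}$. Put $K_\pm=L_{\pm h}(\Sigma)*K'$. Their intersection is $L(\Sigma\cap\ker h)*K'$. ∎

### 1.3 Shellings of derived subdivisions

**Arbitrary dimension.** Theorem B is the case $K=\operatorname{sd}C$ of the next two results.

**Theorem 1.3.1.** *If $K\in\mathcal K$, then $\operatorname{sd}K$ is constructible.*

*Proof.* We use induction on $\dim K$, and show at the same time that $N(V,K)$ is constructible whenever $V$ induces a non-evasive subcomplex. Add the stars of the vertices of $V$ in an order that witnesses non-evasiveness. By induction each star is constructible. By (1) and induction, so is its intersection with the earlier stars, which has dimension one less.

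If $K$ is a ball, take $V$ to be all its vertices. If $K$ is a sphere, use $\operatorname{sd}K=\operatorname{sd}K_+\cup\operatorname{sd}K_-$. ∎

**Theorem 1.3.2.** *If $K\in\mathcal K$ and $u$ is a vertex of $K$, then $\{u\}$ is initial in $\operatorname{sd}K$. In particular, $\operatorname{sd}^2K$ is shellable.*

*Proof.* We use induction on $\dim K$. Suppose first that $K$ is a ball. Reversing a collapse to $u$ lists its nonempty faces as
$$u,\ \tau_1,\sigma_1,\ \tau_2,\sigma_2,\ \dots,$$
where $\sigma_i$ is the free face removed together with $\tau_i$. We add their stars in $\operatorname{sd}^2K$ in this order. The first is a cone over $\operatorname{sd}^2\operatorname{Lk}(u,K)$, and so is shellable.

By (1) and Lemma 1.1.1, it suffices to check that the earlier neighbors of each later face $\rho$ form a nonempty initial set in
$$\operatorname{Lk}(\rho,\operatorname{sd}K)=\operatorname{sd}\partial\rho*\operatorname{sd}\operatorname{Lk}(\rho,K).$$

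- For $\rho=\tau_i$, they are all vertices of the first factor except $\sigma_i$, and no vertex of the second.
- For $\rho=\sigma_i$, they are all vertices of the first factor, and the single vertex $\tau_i\setminus\sigma_i$ of $\operatorname{Lk}(\rho,K)$.

These sets are initial in the first factor by (F3), since $\operatorname{sd}^2\partial\rho$ is the boundary of a polytope. They are initial in the second factor by induction. If one factor has no vertices we are done, and otherwise Proposition 1.1.4 applies.

If $K$ is a sphere, shell $\operatorname{sd}^2K_+$ starting with the star of $u$. Continue with a reversed shelling of $\operatorname{sd}^2K_-$, as in Lemma 1.1.2. ∎

**Dimension $d\le4$.** Here (F4) allows us to use fewer subdivisions.

**Lemma 1.3.3.** *Let $M$ be a $3$-ball with $M_0\nearrow M$. If $M_0$ is a point, then $\operatorname{sd}M$ is shellable. If $M_0$ is a $3$-ball, then every shelling of $\operatorname{sd}M_0$ extends to $\operatorname{sd}M$.*

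*Proof.* Run through the vertices $v$ of $M$, first those of $M_0$ and then the others in the given order. Each time, add the missing facets of the star of $v$ in $\operatorname{sd}M$. Let $Y=\operatorname{Lk}(v,\operatorname{sd}M)$, and let $A$ be the part of $Y$ already present. If $M_0$ is a point, its star is shellable by (F4).

Suppose that $M_0$ is a $3$-ball and $v\in\partial M_0$; at interior vertices there is nothing to add. Since $M_0$ is an induced subcomplex, (1) shows that $A$ is the disk $Y_0=\operatorname{Lk}(v,\operatorname{sd}M_0)$ together with some blocks of its outer collar in $Y$, one for each earlier neighbor on its boundary. So $A$ is a disk. By (F4), there is a shelling of $Y$ that runs through $Y_0$, then the rest of $A$, then the rest of $Y$. As in Lemma 1.1.1, the cones over the facets outside $Y_0$ are shelling steps.

If $v\notin M_0$, then by (1) $A$ is a regular neighborhood of the lower link of $v$. It is a disk by (F2). Now (F4) and Lemma 1.1.1 apply. ∎

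**Theorem 1.3.4.** *Let $C$ be a subdivision of a convex $d$-polytope. Then $\operatorname{sd}C$ is shellable if $d\le3$, and $\operatorname{sd}^2C$ is shellable if $d\le4$.*

*Proof.* List the vertices $v$ of $C$ by decreasing value of a generic linear function $h$. Put $L=L(C/v)$ and $L_{\pm h}=L_{\pm h}(C/v)$. The stars $v*L$ cover $\operatorname{sd}C$. A cell at $v$ contains an earlier vertex exactly when $h$ increases along some direction into that cell. Hence each star after the first meets the earlier ones in $L_h$. This is nonempty by convexity, and is a $(d-1)$-ball by Corollary 1.2.2.

If $d\le3$, then (F4) and Lemma 1.1.1 shell $\operatorname{sd}C$. Lemma 1.1.3 then shells $\operatorname{sd}^2C$.

Let $d=4$. By Lemmas 1.2.1(a) and 1.3.3, each of $\operatorname{sd}L_{\pm h}$ is shellable when it is nonempty. For the first vertex, $L=L_{-h}$. For any other vertex, some shelling of $\operatorname{sd}L$ begins with $\operatorname{sd}L_h$. This follows from Lemma 1.1.2 if $v$ is interior, and from Lemmas 1.2.1(b) and 1.3.3 if $v$ is on the boundary. So Lemma 1.1.1 shells
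$$X=\bigcup_v\, v*\operatorname{sd}L(C/v).$$
In the barycentric coordinates of $\operatorname{sd}C$, cutting the facets of $X$ by the hyperplanes $x_v=x_\sigma$ gives $\operatorname{sd}^2C$. Lemma 1.1.3 finishes the proof. ∎

## 2. Tangles and the limits of the distance order

We now prove Theorem C. Nothing in this section is needed for Theorems A and B.

### 2.1 A tangle of eight rays

A *tangle* is a family of disjoint, properly embedded arcs in a $3$-ball. It is *trivial* if the arcs are simultaneously parallel to the boundary. In the complement of a trivial tangle, every loop can be homotoped into any neighborhood of the boundary sphere.

The first lemma follows the method of Hachimori and Ziegler [HZ]; see also [EH].

**Lemma 2.1.1.** *In a shellable $3$-ball $M$, a tangle whose arcs consist of two edges each is trivial.*

*Proof.* Let $M_j$ be the ball formed by the first $j$ facets, and let $Y_j$ be the union of the tangle edges in $M_j$. The arcs of $Y_j$ end on $\partial M_j$, because a middle vertex interior to $M_j$ has both its edges there. We show by induction that they form a trivial tangle once their interiors are pushed into $M_j$.

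The next tetrahedron is glued along a disk. If this disk has an interior vertex, then that vertex becomes interior and no edge is added, so it is not an endpoint of $Y_j$. Thus the gluing does not change the type of the tangle $Y_j$.

Each new tangle edge lies in $\partial M_{j+1}$. It either forms a new boundary-parallel arc, or prolongs an arc, which only slides an endpoint along the boundary. It cannot join two arcs, since that would take three edges. So triviality is preserved. ∎

A *vee* is a union of two rays with a common origin.

**Lemma 2.1.2.** *There are four disjoint vees in $\mathbb R^3$ whose complement contains a loop that cannot be homotoped, within the complement, out of some large ball. This property survives small perturbations.*

*Proof.* Let $P_i$, $i\in\mathbb Z/4$, be the vertices of a tetrahedron. Put $e_i=P_{i+1}-P_i$ and $a_i=P_i-e_i$. The ray $a_i+\mathbb R_{\ge0}e_i$ passes first through $P_i$ and then through $P_{i+1}$. For small $\varepsilon>0$, open it into the vee
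$$V_i=a_i+\mathbb R_{\ge0}\,(e_i\pm\varepsilon e_{i+1}).$$
Then $V_i$ lies in the plane $P_iP_{i+1}P_{i+2}$, and the two rays of $V_{i+1}$ leave this plane on opposite sides. The rays defining $V_i$ and $V_{i+2}$ are skew. So the vees are disjoint.

Fix a generic projection. For small $\varepsilon$, each crossing of the original rays becomes four crossings of the vees, and there are no others. Near $P_{i+1}$, one ray of $V_{i+1}$ passes over both rays of $V_i$, and the other passes under both. At every other crossing, one vee passes entirely over the other.

We define a Fox colouring by $\mathbb Z/3$. Recall the rule: a strand of colour $b$ passing under one of colour $c$ becomes $2c-b$. Give both rays of $V_i$ the colour $(-1)^i$ until they pass under $V_{i+1}$ near $P_{i+1}$, and the colour $0$ afterwards. This obeys the rule, since the overstrand there has colour $(-1)^{i+1}$. All other undercrossings come in consecutive pairs, beneath two strands of equal colour. For these we recolour only the short piece in between.

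Through the Wirtinger presentation, the colouring maps the fundamental group of the complement onto the symmetric group $S_3$. All eight ends have the same colour, so every loop outside a large ball has image of order at most two. A loop with image of order three is as required. Small perturbations do not change the diagram. ∎

### 2.2 A star that cannot be added

**Theorem 2.2.1.** *There are a fan $\Sigma$ with union $\mathbb R^4$ and a generic $h$ such that the vertex set $U$ of $L_h(\Sigma)$ is not initial in $L=L(\Sigma)$.*

*Proof.* Place the four vees in the hyperplane $\{h=-1\}$. Replace each of their rays $a+\mathbb R_{\ge0}e$ by the cone spanned by $a$ and $e-\delta a$, which meets the hyperplane in exactly that ray. For small $\delta>0$, any two of these eight cones meet in a common face. Every finite complex of pointed cones is a subcomplex of one that fills the whole space [Ro]. Let $\Sigma$ be such a completion, and perturb $h$ to make it generic.

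The vertices of $L$ outside $U$ form the set $B$ of cones on which $h$ is negative away from $0$. By Lemma 1.1.2, it suffices to show that $M=N(B,L)$ is not shellable.

Realize $L$ in $S^3$ so that the vertex of each cone crossing $\ker h$ lies on the equator. Each simplex of the hemisphere $\{h\le0\}$ is then the join of a simplex spanned by $B$ and an equatorial simplex, either of which may be empty. Stretching along the join segments gives a homeomorphism from the interior of $M$ onto the open hemisphere, and this homeomorphism preserves every cone of $\Sigma$.

Each of our eight cones meets $M$ in a single edge. Together these edges form four arcs of two edges each. The homeomorphism, followed by central projection, takes the interiors of these arcs to the four vees. If $M$ were shellable, it would be a ball, and the arcs would form a trivial tangle by Lemma 2.1.1. This contradicts Lemma 2.1.2. ∎

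**Corollary 2.2.2.** *Let $C$ be the subdivision that $\Sigma$ cuts out on a cube centered at $v=0$. Let $x\ne0$ be a point of the cube in the direction of the gradient of $h$. Order the faces of $C$ by distance from $x$, as in Lemma 1.2.1(a). Then the star of $v$ in $\operatorname{sd}^2C$ cannot be added to the earlier stars by shelling steps.*

*Proof.* The earlier neighbors of $v$ in $\operatorname{sd}C$ form the set $U$. Apply (1), Lemma 1.1.1 and Theorem 2.2.1. ∎

**Remark 2.2.3.** Project centrally onto a hemisphere with midpoint $x$. The derived order of [AB17] then gives $v$ the same earlier neighbors. So the corollary contradicts the step $\Sigma_i\searrow_{\mathrm S}\Sigma_{i+1}$ in Case (1) of the proof of [AB17, Thm. 1.2.1].

That proof identifies the region along which the star is attached with $\operatorname{sd}L_h(\Sigma)$. By (1), the region is $N(U,L)$, which is larger by a collar. In our example, the closed complement of the first is shellable and that of the second is not. The complex $\operatorname{sd}^2C$ is nevertheless shellable, by Theorem 1.3.4. We do not know whether this always holds for $d\ge5$.

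## References

- [AB17] K. A. Adiprasito and B. Benedetti, *Subdivisions, shellability, and collapsibility of products*, Combinatorica 37 (2017); arXiv:1202.6606.
- [AB20] K. A. Adiprasito and B. Benedetti, *Barycentric subdivisions of convex complexes are collapsible*, Discrete Comput. Geom. 64 (2020), 608–626.
- [BLSWZ] A. Björner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler, *Oriented Matroids*, 2nd ed., Cambridge University Press, 1999.
- [BM] H. Bruggesser and P. Mani, *Shellable decompositions of cells and spheres*, Math. Scand. 29 (1971).
- [BW] A. Björner and M. Wachs, *On lexicographically shellable posets*, Trans. Amer. Math. Soc. 277 (1983).
- [Ch] D. R. J. Chillingworth, *Collapsing three-dimensional convex polyhedra*, Proc. Cambridge Philos. Soc. 63 (1967).
- [DK] G. Danaraj and V. Klee, *Which spheres are shellable?*, Ann. Discrete Math. 2 (1978).
- [EH] R. Ehrenborg and M. Hachimori, *Non-constructible complexes and the bridge index*, European J. Combin. 22 (2001).
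- [Ha] M. Hachimori, *Decompositions of two-dimensional simplicial complexes*, Discrete Math. 308 (2008).
- [HZ] M. Hachimori and G. M. Ziegler, *Decompositions of simplicial balls and spheres with knots consisting of few edges*, Math. Z. 235 (2000).
- [KSS] J. Kahn, M. Saks and D. Sturtevant, *A topological approach to evasiveness*, Combinatorica 4 (1984).
- [MST] T. Magnard, M. Skotnica and M. Tancer, *Shellings and sheddings induced by collapses*, SIAM J. Discrete Math. 35 (2021); arXiv:1909.13850.
- [Ro] F. Rohrer, *Completions of fans*, J. Geom. 100 (2011); arXiv:1107.2483.
- [RS] C. P. Rourke and B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.
- [Ru] M. E. Rudin, *An unshellable triangulation of a tetrahedron*, Bull. Amer. Math. Soc. 64 (1958).
- [We] V. Welker, *Constructions preserving evasiveness and collapsibility*, Discrete Math. 207 (1999).
- [Ze] E. C. Zeeman, *Seminar on Combinatorial Topology*, IHÉS, 1963.
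- [Zi] G. M. Ziegler, *Lectures on Polytopes*, Springer, 1995.
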